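\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\RST}{\mathsf{RST}}
\newcommand{\tm}{\mathsf t}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\essinf}{ess\,inf}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Cyclical Monotonicity for Constrained Stopping]{Cyclical Monotonicity for Distribution-Constrained Optimal Stopping}
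\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beiglb\"ock, Eder, Elgert and Schmock showed that an optimal stopping time of Brownian motion with prescribed distribution cannot be improved by exchanging the futures of two paths. This condition does not imply optimality. We show that it becomes necessary and sufficient when two paths are replaced by finitely many. Necessity holds for every filtration on a Polish space and every measurable cost for which the problem is well posed. Sufficiency holds if the cost is upper semicontinuous from the right in time and has uniformly integrable positive part. Under the integrability condition alone we prove that there is no duality gap and that the dual problem has a solution. Examples show that neither condition can be dropped and that the number of paths cannot be bounded.

\smallskip\noindent
\textbf{MSC (2020)}\enspace Primary 60G40; Secondary 49Q22, 60G07
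\end{abstract}

\maketitle

\section{Appetizer}

We begin with two consequences of our results. The general theorems are stated in Section~\ref{sec:results}, and the two corollaries are derived from them in Section~\ref{sec:digest}. Fix a probability $\mu$ on $\R_+$ and a cost process $c$. Stopping times may use external randomization.

\begin{problem}[\textsc{OptStop}]
Minimize $\E[c_\tau]$ over the stopping times $\tau$ with law $\mu$.
\end{problem}

One can try to improve a candidate $\tau$ by hand. Pick finitely many paths which $\tau$ lets run at some moment, and stop them there. Pick finitely many paths which $\tau$ has stopped, and let each run on according to some rule. Give each of these modifications a positive weight. If their effects on the law of the stopping time cancel, while their effects on the expected cost have a negative sum, we speak of an \emph{improving exchange} (Definition~\ref{def:exchange}). The stop-go pairs of \cite{BEES} lead to exchanges of two paths.

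\begin{corollary}\label{cor:BM}
Let $B$ be a Brownian motion in $\R^d$ started in $0$, and let $p>0$. Suppose that $\mu$ has a finite moment of order $p/2$ and that $c$ is a continuous adapted functional of $B$ with
\[ |c_t|\le K\big(1+t^{p/2}+\sup\nolimits_{s\le t}|B_s|^p\big). \]
Then $\tau\sim\mu$ solves \textup{(\textsc{OptStop})} if and only if, after a null set of stopped paths has been discarded, it admits no improving exchange.
\end{corollary}

The second corollary requires no regularity of $c$ and no Brownian motion. It says that the constraint can be replaced by a payment which depends on time only.

\begin{corollary}\label{cor:fee}
Let $c$ be a bounded optional process on a filtered Polish probability space. There is a $\mu$-integrable function $\psi:\R_+\to[-\infty,\infty)$, bounded above, with the following property. A stopping time $\tau\sim\mu$ solves \textup{(\textsc{OptStop})} if and only if it minimizes $\E[c_\sigma-\psi(\sigma)]$ among all finite stopping times $\sigma$.
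\end{corollary}

\section{Background - Cyclical Monotonicity and Dual Attainment}

For a finite nonnegative Borel cost, a transport plan of finite cost is optimal exactly if it is $c$-cyclically monotone; see \cite{BGMS} and the references there. Beiglb\"ock, Cox and Huesmann \cite{BCH} found a necessary condition of this kind for the Skorokhod embedding problem. Beiglb\"ock, Eder, Elgert and Schmock \cite{BEES} did so for (\textsc{OptStop}), for Brownian motion and, more generally, for continuous space-homogeneous Markov processes. Both conditions compare two paths. Duality for (\textsc{OptStop}) is stated in \cite[Remark 3.8]{BEES} for lower semicontinuous costs that are bounded below, without attainment. (We use the numbering of the arXiv version.)

Later work on (\textsc{OptStop}) has gone in other directions. Bayraktar and Miller \cite{BM} and K\"allblad \cite{Ka} developed dynamic programming. Deng and Huang \cite{DH} and Deng and Zhang \cite{DZ} verified the optimality of barrier rules for particular rewards. The latter use a multiplier $\psi$ in discrete time and discuss its continuous-time version formally. Kruse and Strack \cite{KS} construct time-dependent payments which make a given barrier rule optimal for a diffusion. For causal transport in discrete time, dual attainment is studied by Kr\v sek and Pammer \cite{KP}.

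The closest precedent for our duality theorem is the work of Beiglb\"ock, Nutz and Stebegg \cite{BNS} on Skorokhod embedding. They prove dual attainment for nonnegative Borel rewards and, under an integrability condition, characterize optimizers by the contact set of a dual solution. They ask how such a characterization can be unified with the geometric condition of \cite{BCH}. We answer the corresponding question for (\textsc{OptStop}), and make no claim about Skorokhod embedding. To our knowledge, neither a geometric characterization of optimality nor a general dual attainment theorem was known for (\textsc{OptStop}).

Our proof of necessity combines the cutting and regrafting of branches from \cite{BCH,BEES} with the use of Kellerer's theorem in \cite{BGMS,BG}. The competitors in \cite{BG} are finitely supported measures, whereas the finitely many branches considered here are in general diffuse. The main new argument is the proof of sufficiency, where the whole law of the stopping time has to be matched exactly with finitely many branches.

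\section{Statement of Main Results}\label{sec:results}

\begin{assumption}\label{ass}
The following is in force throughout.
\begin{enumerate}
\item $\P$ is a Borel probability on a Polish space $\Omega$, and $(\F_t)$ is a filtration in the completed Borel $\sigma$-field which satisfies the usual conditions.
\item The cost $c:\Omega\times\R_+\to\R$ is Borel and optional.
\item Stopping times are finite. They may use a sequence of independent uniform random variables which are independent of $\omega$ and known at time $0$.
\item $\E[c_\tau^-]<\infty$ for all $\tau\sim\mu$, and $\E[c_\tau^+]<\infty$ for some $\tau\sim\mu$.
\end{enumerate}
\end{assumption}

Item (4) is the well-posedness condition of \cite{BEES}. We write $v$ for the value of (\textsc{OptStop}) and $m(f)$ for $\int f\,dm$. Points $x=(\omega,t)$ of $\N:=\Omega\times\R_+$ are called \emph{nodes}, and $\tm(x):=t$. A subset of $\N$ is \emph{evanescent} if its projection to $\Omega$ is $\P$-null. We always take Borel versions of processes.

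The joint law $\xi$ of $(\omega,\tau)$ is called a \emph{randomized stopping time}. It has the form $\xi=\P(d\omega)A(\omega,dt)$ for a probability kernel $A$ such that $A_t(\omega):=A(\omega,[0,t])$ is adapted. Conversely, each such $\xi$ comes from $\tau=\inf\{t:A_t\ge U\}$ with $U$ uniform. We move freely between $\tau$ and $\xi$, write $A(x)=A_t(\omega)$, and denote by $\RST(\mu)$ the set of those $\xi$ whose time marginal is $\mu$.

In place of concatenation of paths we use the prediction process \cite{Kn,Yo}. This is a Borel family of probabilities $(\P_x)_{x\in\N}$ on $\Omega$, weakly right-continuous in $t$, such that $\P_{\cdot,\rho}$ is a conditional law of $\P$ given $\F_\rho$ for every finite $(\F_t)$-stopping time $\rho$. Put
\[ L_x:=\P_x\otimes\delta_{\tm(x)},\qquad LF(x):=L_x(F),\qquad \alpha L:=\int L_x\,\alpha(dx). \]
Then $LF$ is the optional projection of $F$. On Wiener space we let $\P_{\omega,t}$ be the law of $\omega|_{[0,t]}$ followed by independent Brownian increments.

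\begin{definition}[Branches]
A \emph{branch} at the node $x$ is a probability $\beta$ on $\Omega\times[\tm(x),\infty)$ with first marginal $\P_x$ and $\beta L=\beta$.
\end{definition}

The last condition expresses adaptedness (Lemma~\ref{lem:proj}). On Wiener space, a branch at $(\omega,t)$ is just a randomized rule for stopping the continuation of $\omega|_{[0,t]}$.

\begin{definition}[Supports]
Let $\xi=\P(d\omega)A(\omega,dt)\in\RST(\mu)$. For $A(x)<1$ put
\[ \xi^x(d\omega',dr):=\frac{1_{\{r>\tm(x)\}}}{1-A(x)}\,\P_x(d\omega')A(\omega',dr). \]
The node $x$ is \emph{running} if $A(x)<1$, $\xi^x$ is a branch at $x$, and $\xi^x(|c|)<\infty$. A \emph{support} of $\xi$ is a Borel set $\Gamma\subseteq\N$ with $\xi(\Gamma)=1$ such that all nodes of
\[ \Gamma^<:=\{(\omega,s):(\omega,t)\in\Gamma\text{ for some }t>s\} \]
are running.
\end{definition}

If $\xi(|c|)<\infty$, every Borel set of full measure contains a support (Lemma~\ref{lem:branches}).

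\begin{definition}[Exchanges]\label{def:exchange}
Let $\Gamma$ be a support of $\xi$. An \emph{exchange} in $\Gamma$ consists of nodes $x_1,\dots,x_k\in\Gamma^<$ and $y_1,\dots,y_l\in\Gamma$, weights $p_i,q_j>0$, and branches $\beta_j$ at $y_j$, such that
\begin{equation}\label{eq:Delta}
\Delta:=\sum_{i=1}^kp_i\big(\delta_{x_i}-\xi^{x_i}\big)+\sum_{j=1}^lq_j\big(\beta_j-\delta_{y_j}\big)
\end{equation}
has time marginal $0$. We say that we \emph{prune} at $x_i$ and \emph{graft} at $y_j$. The exchange is \emph{improving} if $\Delta(c)<0$, where $\Delta(c):=-\infty$ if some $\beta_j(c^-)$ is infinite. We call $\xi$ \emph{cyclically monotone} if it has a support in which there is no improving exchange.
\end{definition}

Two further conditions will be assumed only where stated.
\begin{enumerate}
\item[(UI)] The family $\{c_\tau^+:\tau\sim\mu\}$ is uniformly integrable.
\item[(USC)] Almost surely, $\limsup_{r\downarrow t}c_r\le c_t$ for all $t$.
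\end{enumerate}

\begin{theorem}[Monotonicity Principle]\label{thm:main}
Let $\xi\in\RST(\mu)$.
\begin{enumerate}
\item[(i)] If $\xi$ solves \textup{(\textsc{OptStop})}, then $\xi$ is cyclically monotone.
\item[(ii)] Under \textup{(UI)} and \textup{(USC)}, if $\xi$ is cyclically monotone, then $\xi$ solves \textup{(\textsc{OptStop})}.
\end{enumerate}
\end{theorem}

\begin{remark}
On Wiener space take $k=l=1$, equal times and weights, and let $\beta_1$ have the same law of increments and stopping time as $\xi^{x_1}$. Then (i) gives the exclusion of relative stop-go pairs in \cite[Theorem 6.8]{BEES}, from which the monotonicity principle of that paper is derived. (The exceptional cases in their definition concern an evanescent set of nodes $x_1$ or fall under our convention for $\Delta(c)$.) To obtain a set that depends only on stopped paths, choose $c$ and $A$ adapted to the raw filtration and replace $\Gamma$ by $\{x:L_x(\Gamma)=1\}$.
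\end{remark}

For the dual problem let $I:=\{t\ge0:\mu([t,\infty))>0\}$. This is an interval with $\mu(I)=1$.

\begin{definition}[Dual pairs]
A \emph{dual pair} consists of a $\mu$-integrable Borel function $\psi:I\to[-\infty,\infty)$ and a c\`adl\`ag submartingale $(M_t)_{t\in I}$ such that
\[ M_t+\psi(t)\le c_t\quad\text{for all }t\in I,\text{ almost surely,} \]
and such that $M_\tau$ is integrable with $\E[M_\tau]\ge\E[M_0]$ for every $\tau\sim\mu$.
\end{definition}

Every dual pair satisfies $\E[M_0]+\mu(\psi)\le v$.

\begin{theorem}[Dual Attainment]\label{thm:dual}
Assume \textup{(UI)}. There is a dual pair with $\E[M_0]+\mu(\psi)=v$ for which $M$ is a local martingale on each $[0,b]$, $b\in I$. A stopping time $\tau\sim\mu$ solves \textup{(\textsc{OptStop})} if and only if
\begin{equation}\label{eq:slack}
M_\tau+\psi(\tau)=c_\tau\ \text{ a.s.}\qquad\text{and}\qquad\E[M_\tau]=\E[M_0].
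\end{equation}
If $|c|$ is dominated by a uniformly integrable martingale, then $M$ can be taken to be a martingale for which the first condition in \eqref{eq:slack} implies the second.
\end{theorem}

One would like Theorem~\ref{thm:main} to be an equivalence under Assumption~\ref{ass} alone. Section~\ref{sec:examples} shows that this is false even for Brownian motion. Part (ii) fails for a bounded lower semicontinuous cost, and also for a continuous nonnegative cost that is bounded in $L^1$. Without (UI) there can be a duality gap, so part (i) cannot be deduced from Theorem~\ref{thm:dual}.

\section{Digesting the Appetizer}\label{sec:digest}

\begin{proof}[Proof of Corollary~\ref{cor:BM}]
Condition (USC) is clear. For $\tau\sim\mu$ and $n\ge1$,
\[ \sup_{s\le\tau}|B_s|\le\sup_{s\le n}|B_s|+\sup_{n\le s\le\tau\vee n}|B_s-B_n|. \]
By the Burkholder-Davis-Gundy inequality, the $p$-th moment of the last term is at most a constant times $\int((t-n)^+)^{p/2}\mu(dt)$. This tends to $0$ and does not depend on $\tau$. So $\{c_\tau:\tau\sim\mu\}$ is uniformly integrable, and Theorem~\ref{thm:main} applies.
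\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fee}]
Let $|c|\le K$. Take $\psi$ and the martingale $M$ from Theorem~\ref{thm:dual}, and put $\psi=-\infty$ outside $I$. Then $\psi\le K-\E[M_0]$. Write $Z_t=c_t-\psi(t)$. The infimum of $\E[Z_\tau]$ over $\tau\sim\mu$ is $\E[M_0]$, so it suffices to show $\E[Z_\sigma]\ge\E[M_0]$ for every $\sigma$. We may assume $\sigma\in I$ a.s.

For $b\le t$ in $I$ we have $M_b=\E[M_t|\F_b]\le K-\psi(t)$. Hence $M_b\le K-\sup_{t\ge b}\psi(t)\le Z_\sigma+2K$ on $\{\sigma>b\}$. It follows that
\[ \E[M_0]=\E[M_{\sigma\wedge b}]\le\E[Z_\sigma]+2K\,\P(\sigma>b). \]
Now take $b=\max I$ if the maximum exists, and let $b\uparrow\sup I$ otherwise.
\end{proof}

\section{Existence of a Dual Optimizer}

We first record two known results. The first summarizes the properties of dual optional projections \cite[Chapter VI]{DM}.

\begin{lemma}\label{lem:proj}
Let $\alpha$ be a finite measure on $\N$ which charges no evanescent set. Then $\alpha L=\P(d\omega)C(\omega,dt)$, where $C_t=C(\cdot,[0,t])$ is adapted and $\E[C_\infty]<\infty$. Every measure of this form is invariant under $L$. The measures $\alpha$ and $\alpha L$ agree on optional sets, and $(1_O\alpha)L=1_O(\alpha L)$ for optional $O$.
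\end{lemma}

In particular, $\RST(\mu)$ consists of the $L$-invariant couplings of $\P$ and $\mu$. The second result follows from Kellerer's duality theorem \cite{Ke}; see also \cite{BGMS,BG}.

\begin{lemma}\label{lem:kellerer}
Let $(X_i,m_i)$, $i\le n$, be Polish probability spaces and let $E\subseteq\prod_iX_i$ be analytic. If no coupling of the $m_i$ charges $E$, then there are $m_i$-null sets $N_i$ with $E\subseteq\bigcup_i\{x:x_i\in N_i\}$.
\end{lemma}

Let $\T_K$ be the set of stopping times whose law is at most $K\mu$, and let $\T=\bigcup_{K\ge1}\T_K$. Let $Q(a)=\inf\{t:\mu([0,t])\ge a\}$ be the quantile function of $\mu$.

\begin{lemma}\label{lem:UI}
Assume \textup{(UI)}. For each $K\ge1$ the family $\{c_\rho:\rho\in\T_K\}$ is bounded in $L^1$ and has uniformly integrable positive parts.
\end{lemma}
\begin{proof}
If $\zeta\in\T_K$ has time marginal $\nu$, then $\zeta/K+\P\otimes(\mu-\nu/K)\in\RST(\mu)$. So it is enough to consider $K=1$. If there were $\xi_n\in\RST(\mu)$ with $\xi_n(c^-)\ge2^n$, then $\sum_{n\ge1}2^{-n}\xi_n$ would violate Assumption~\ref{ass}(4).
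\end{proof}

Under (UI), therefore, $v$ is finite and
\[ \varpi(\delta):=\sup\{\E[c_\rho^+;G]:\rho\in\T_5,\ \P(G)\le\delta\}\longrightarrow0\qquad(\delta\to0). \]

Mass can always be moved forward in time by a random delay, a fact also used in \cite{Ka}. The next lemma makes room for moving it backward.

\begin{lemma}\label{lem:repair}
Let $\tau\sim\mu$ and $0<\eps<1$. If $\nu$ is a probability with $\sup_B|\nu(B)-\mu(B)|\le\eps^2$, then there is a stopping time $\tau'\sim\nu$ with $\P(\tau'\ne\tau)\le5\eps$.
\end{lemma}
\begin{proof}
Using an independent coin, put $\rho=0$ with probability $\eps$ and $\rho=\tau\wedge Q(1-\eps)$ otherwise. Then $\P(\rho\ne\tau)\le2\eps$. The law $\gamma$ of $\rho$ satisfies $\gamma([0,t])\ge\mu([0,t])+\eps^2$ for $t<Q(1-\eps)$, and $\gamma([0,t])=1$ for the remaining $t$. So $\gamma([0,t])\ge\nu([0,t])$ for all $t$.

The same inequality holds for $\gamma-\gamma\wedge\nu$ and $\nu-\gamma\wedge\nu$, which have equal mass at most $3\eps$. Their quantile coupling thus moves mass forward only. Keeping $\gamma\wedge\nu$ in place, we obtain $\tau'\ge\rho$ with law $\nu$ and $\P(\tau'\neq\rho)\le3\eps$. As $\tau'$ is a function of $\rho$ and an independent uniform variable, it is a stopping time.
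\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
\emph{Step 1: the function $\psi$.}
For $h\in L^\infty(\mu)$ with $\mu(h)=0$ and $h\ge-1$ let
\[ V(h):=\inf\{\E[c_\sigma]:\sigma\sim(1+h)\mu\}. \]
The function $V$ is convex. By Lemma~\ref{lem:UI} it is finite, and it is bounded on the unit ball of the space of centred functions in $L^\infty(\mu)$. Hence there is a continuous linear functional $\ell$ on this space with $V(h)\ge v+\ell(h)$. Extend it to $L^\infty(\mu)$ by $\ell(1)=0$.

Let $\mu(B_n)\to0$ and $h_n=\pm(1_{B_n}-\mu(B_n))$. Given $\tau\sim\mu$, Lemma~\ref{lem:repair} provides $\tau_n\sim(1+h_n)\mu$ with $\P(\tau_n\neq\tau)\to0$. Then
\[ V(h_n)\le\E[c_\tau;\tau_n=\tau]+\varpi\big(\P(\tau_n\ne\tau)\big)\longrightarrow\E[c_\tau]. \]
So $\limsup V(h_n)\le v$ for both signs, and $\ell(1_{B_n})\to0$. Therefore $\ell$ is countably additive, that is, $\ell(h)=\mu(h\psi)$ for a real-valued Borel $\psi\in L^1(\mu)$ with $\mu(\psi)=0$. With $Z_t:=c_t-\psi(t)$ we obtain
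\begin{equation}\label{eq:mult}
\inf_{\sigma\in\T}\E[Z_\sigma]=v.
\end{equation}

\emph{Step 2: a Snell envelope over $\T$.}
Let $\bar\Omega=\Omega\times[0,1]$, with a uniform second coordinate $u$, and let $(\bar\F_t)$ be the usual augmentation of $(\F_t\otimes\mathcal B([0,1]))$. Let $\bar\T$ be the set of members of $\T$ defined on $\bar\Omega$. For $b\in I$ put $\mu^b=\mu(\,\cdot\,|[b,\infty))$, and let $\sigma_b\in\bar\T$ be a function of $u$ with law $\mu^b$. For an $(\bar\F_t)$-stopping time $\rho\le b$ define
\[ \bar S(\rho):=\essinf\{\E[Z_\sigma|\bar\F_\rho]:\sigma\in\bar\T,\ \sigma\ge\rho\}. \]
The family on the right contains the term $\sigma=\sigma_b$. It is directed downwards, because $\bar\T$ is stable under pasting two stopping times $\sigma,\sigma'\geq\rho$ along a set in $\bar\F_\rho$. So the essential infimum commutes with conditional expectations, as for the usual Snell envelope. With \eqref{eq:mult} it follows that $\bar S(\rho)$ is integrable, that $\E[\bar S(0)]=v$, that $\bar S(\rho)=\bar S(\rho')$ on $\{\rho=\rho'\}$, and that $\bar S(\rho)\le\E[\bar S(\rho')|\bar\F_\rho]$ for $\rho\le\rho'$.

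By the theorem of Dellacherie and Lenglart \cite[Th\'eor\`eme 15]{DL}, an integrable family with the last two properties is given by an optional process: $\bar S(\rho)=\bar S_\rho$ a.s.\ for all $\rho\le b$. By the section theorem these processes agree for different $b$, and so they define $(\bar S_t)_{t\in I}$. Taking $\rho=\sigma\wedge b$ shows that
\begin{equation}\label{eq:barS}
\bar S_\sigma\le Z_\sigma\quad\text{a.s., for each }\sigma\in\bar\T.
\end{equation}

\emph{Step 3: removing the randomization.}
Optional projections on $\bar\Omega$ are computed with the kernel $\P_{\omega,t}\otimes\delta_u$. So we may take $\bar S$ measurable for the product of the optional $\sigma$-field of $\Omega$ and the Borel sets of $[0,1]$. Put $S_t(\omega):=\int_0^1\bar S_t(\omega,u)\,du$; by the section theorem the integral converges outside an evanescent set. By Fubini's theorem $S$ is an optional strong submartingale on each $[0,b]$, with $\E[S_0]=v$ and
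\begin{equation}\label{eq:Sb}
S_b\le\E\Big[\int Z_t\,\mu^b(dt)\,\Big|\,\F_b\Big].
\end{equation}
We claim that
\begin{equation}\label{eq:SZ}
S\le Z\quad\zeta\text{-a.e., for each }\zeta\in\T.
\end{equation}
Realize $\zeta$ as $\sigma(\omega,u)$ on $\bar\Omega$ and let $\oplus$ be addition modulo $1$. For each $w$, the stopping time $\sigma(\omega,u\oplus w)$ satisfies \eqref{eq:barS}. If $w$ is an independent uniform variable, then $u$ and $u\oplus w$ are independent. Hence $\bar S_t(\omega,u)\le Z_t(\omega)$ for $(\zeta\otimes du)$-almost all $(\omega,t,u)$. Integrating over $u$ gives \eqref{eq:SZ}.

By Mertens' theorem \cite[Appendix I, Theorem 20]{DM}, on each $[0,b]$ there is a unique decomposition $S=M+D$ into a c\`adl\`ag local martingale $M$ and a predictable nondecreasing process $D$ with $D_0=0$. This defines $M$ on $I$, with $M\le S$ and $\E[M_0]=v$. On $[0,b]$ the process $M$ lies below the martingale $\E[S_b|\F_t]$, so it is a submartingale.

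\emph{Step 4: the pathwise inequality.}
Consider the optional set $O=\{x:\tm(x)\in I,\ M(x)>Z(x)\}$. Suppose that a coupling $\pi$ of $\P$ and $\mu$ charges $O$. Then so does $\pi L=\P(d\omega)C(\omega,dt)$. Choose $K\geq1$ and $b\in I$ such that the restriction $\alpha$ of $\pi L$ to $O\cap\{C\le K,\ \tm\le b\}$ is nonzero. Its first marginal is $g\P$ with an $\F_b$-measurable $g\le K$. Therefore
\[ \alpha/K+\big((1-g/K)\P\big)\otimes\mu^b \]
belongs to $\T$ and charges $O$, contradicting \eqref{eq:SZ}. By Lemma~\ref{lem:kellerer}, $O$ is covered by an evanescent set and a set $\Omega\times N$ with $\mu(N)=0$. Redefining $\psi=-\infty$ on $N$, we get $M_t+\psi(t)\le c_t$ for all $t\in I$, almost surely.

\emph{Step 5: conclusion.}
Let $\tau\sim\mu$. Then $M_\tau^+\le Z_\tau^+$ is integrable. If $I$ has a maximum, optional sampling gives $\E[M_\tau]\ge\E[M_0]$. Otherwise, for $b\in I$, let $\tau_b\sim\mu$ equal $\tau$ on $\{\tau<b\}$ and an independent variable with law $\mu^b$ elsewhere. By \eqref{eq:Sb},
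\[ \E[M_0]\le\E[M_{\tau\wedge b}]\le\E[M_\tau;\tau<b]+\E[Z^+_{\tau_b};\tau\ge b]. \]
As $b\uparrow\sup I$ the last term tends to $0$ by (UI), and again $\E[M_\tau]\ge\E[M_0]$. So $(\psi,M)$ is a dual pair of value $v$. The criterion \eqref{eq:slack} follows since both summands in
\[ \E[c_\tau]-v=\E[c_\tau-\psi(\tau)-M_\tau]+\big(\E[M_\tau]-\E[M_0]\big) \]
are nonnegative.

Finally, let $|c|\le X$ for a uniformly integrable martingale $X$. Applying \eqref{eq:mult} to stopping times independent of $\omega$ gives $\psi(t)\le\E[c_t]-v\le K:=\E[X_0]-v$ for $\mu$-a.e.\ $t$. Hence $S\ge-X-K$. So $S$ is of class (D) on each $[0,b]$, and $M$ is a martingale. If $\tau\sim\mu$ and $M_\tau=Z_\tau$, then $D_\tau=0$ by \eqref{eq:SZ}. Thus $M_{\tau\wedge b}=S_{\tau\wedge b}\ge-X_{\tau\wedge b}-K$, and Fatou's lemma gives $\E[M_\tau]\le\E[M_0]$.
\end{proof}

\section{Geometry of the Optimizer}

In this section we prove Theorem~\ref{thm:main}(i). The two lemmas hold for any randomized stopping time $\xi=\P(d\omega)A(\omega,dt)$.

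\begin{lemma}\label{lem:branches}
For all $x$ outside an evanescent set:
\begin{enumerate}
\item[(a)] $\P_x\otimes\nu$ is a branch at $x$ for every probability $\nu$ on $[\tm(x),\infty)$;
\item[(b)] if $A(x)<1$, then $\xi^x$ is a branch at $x$;
\item[(c)] if $A(x)<1$ and $\xi(|c|)<\infty$, then $\xi^x(|c|)<\infty$.
\end{enumerate}
If $\xi(|c|)<\infty$, every Borel set of full $\xi$-measure contains a support.
\end{lemma}
\begin{proof}
(a) We need $\int\P_{\omega',r}\,\P_x(d\omega')=\P_x$ for all $r\ge\tm(x)$. For rational $r$ this holds outside an evanescent set, by the tower property and the section theorem. Right-continuity in $r$ gives the rest.

(b) Outside an evanescent set $LA=A$ and $L(A^2)=A^2$. So $A_{\tm(x)}=A(x)$ holds $\P_x$-a.s., and $\xi^x$ has first marginal $\P_x$. For bounded Borel $F$ put $H_t=\int_{(t,\infty)}(F-LF)_r\,dA_r$. For every $(\F_t)$-stopping time $\rho$ the restriction of $\xi$ to $\{\tm>\rho\}$ is $L$-invariant, whence $\E[H_\rho;\rho<\infty]=0$. Therefore $LH(x)=(1-A(x))\,\xi^x(F-LF)$ vanishes outside an evanescent set. Let $F$ run through a countable family that determines measures.

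(c) We have $(1-A(x))\xi^x(|c|)\le\P_x(\int|c_r|\,dA_r)$, and the right side is indistinguishable from a c\`adl\`ag martingale.

For the last claim, remove from the given set all $(\omega,t)$ for which $\omega$ lies in the exceptional null set or $A_s(\omega)=1$ for some $s<t$. These nodes form a $\xi$-null set.
\end{proof}

\begin{lemma}\label{lem:identity}
Let $\alpha$ be a finite measure which charges no evanescent set, with $\alpha L=\P(d\omega)C(\omega,dt)$. Then
\[ \int_{\{A<1\}}(1-A(x))\,\xi^x\,\alpha(dx)=C_{t-}(\omega)\,\xi(d\omega,dt). \]
\end{lemma}
\begin{proof}
For bounded Borel $F\ge0$ let $H_t=\int_{(t,\infty)}F_r\,dA_r$. Up to an evanescent set, $LH$ vanishes on $\{A=1\}$. So the integral of $F$ under the left side is
\[ \alpha(LH)=\E\int H_t\,dC_t=\E\int F_r\,C_{r-}\,dA_r.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $\xi$ be optimal, so that $\xi(|c|)<\infty$. Fix $k,l$. Let $\mathcal Z$ be the set of all tuples $(x_i,p_i,y_j,q_j,\beta_j)_{i\le k,\,j\le l}$ of running nodes $x_i$, arbitrary nodes $y_j$, positive weights, and branches $\beta_j$ at $y_j$, for which \eqref{eq:Delta} has time marginal $0$ and $\Delta(c)<0$. All these conditions are Borel. Writing $x_i=(\omega_i,t_i)$, let $E\subseteq\Omega^k\times\N^l$ be the image of $\mathcal Z$ under the projection to $(\omega_1,\dots,\omega_k,y_1,\dots,y_l)$. This set is analytic.

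We claim that no coupling of $k$ copies of $\P$ and $l$ copies of $\xi$ charges $E$. Given the claim, Lemma~\ref{lem:kellerer} covers $E$ by null sets of the coordinates. Remove from $\N$ these $\xi$-null sets, and all nodes whose $\omega$ lies in one of these $\P$-null sets, for all $k,l$. Any support contained in the remainder admits no improving exchange.

Suppose the claim fails. By the Jankov-von Neumann selection theorem there is then a nonzero finite measure $\pi$ on $\mathcal Z$ under which each $\omega_i$ has law at most $\P$ and each $y_j$ has law at most $\xi$. The law $\alpha_i$ of $x_i$ charges no evanescent set; write $\alpha_iL=\P(d\omega)C^i(\omega,dt)$. For large $K$, the restriction $\pi'$ of $\pi$ to
\[ \{p_i\le K(1-A(x_i)),\ \ C^i(x_i)\le K,\ \ q_j\le K\ \text{ for all }i,j\} \]
is nonzero. Define the mass to be removed and the mass to be added by
\[ \Xi^-=\int\Big(\sum_ip_i\xi^{x_i}+\sum_jq_jL_{y_j}\Big)d\pi',\qquad
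\Xi^+=\int\Big(\sum_ip_iL_{x_i}+\sum_jq_j\beta_j\Big)d\pi'. \]
Apply Lemma~\ref{lem:identity} to $1_{\{C^i\le K\}}\alpha_i$. Since $\int1_{\{C^i\le K\}}dC^i\le K$, it gives $\int p_i\xi^{x_i}d\pi'\le K^2\xi$. Also $\int q_jL_{y_j}d\pi'\le K\xi L=K\xi$. So $\Xi^-\le K'\xi$ for some $K'$, and
\[ \hat\xi:=\xi+(\Xi^+-\Xi^-)/K' \]
is a nonnegative measure. Both $\Xi^+$ and $\Xi^-$ are $L$-invariant. They have the same first marginal by the definition of a branch, and the same time marginal by the definition of $\mathcal Z$. Hence $\hat\xi\in\RST(\mu)$.

Now $\Xi^-(|c|)\le K'\xi(|c|)<\infty$, and $\Xi^+(c^-)\le K'\hat\xi(c^-)<\infty$ by Assumption~\ref{ass}(4). Moreover $Lc=c$ outside an evanescent set. We may therefore integrate term by term and find
\[ \hat\xi(c)-\xi(c)=\frac1{K'}\int\Delta(c)\,d\pi'<0. \]
This contradicts the optimality of $\xi$.
\end{proof}

\section{From Geometry to Optimality}

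We turn to Theorem~\ref{thm:main}(ii). The difference between a competitor and $\xi$ is an integral of prunings and graftings. Finitely many of them can reproduce finitely many integrals, but in general not a whole time marginal. We therefore first move the competitor to finitely many times $s_k$ at which $\Gamma$ contains a node $y_k$. Mass arriving at $s_k$ can then be passed on to any later time by grafting at $y_k$. Choosing the $y_k$ at random makes these delays cheap on average.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $\Gamma$ be a support of $\xi$ and suppose that $\eta\in\RST(\mu)$ has $\eta(c)<\xi(c)$. We construct an improving exchange in $\Gamma$. Realize $\xi$ and $\eta$ by stopping times $\tau$ and $\sigma$ which use different uniform variables. Every further randomization uses new uniform variables.

\emph{Step 1: a competitor with finitely many values.}
Define the rank $R_\tau=\mu([0,\tau))+U\mu(\{\tau\})$, and likewise $R_\sigma$. The ranks are uniform on $(0,1)$, they are known at the times $\tau$ and $\sigma$ respectively, and $\tau=Q(R_\tau)$, $\sigma=Q(R_\sigma)$ a.s. Let $\eps=1/m$ for an integer $m\ge2$, let $n\ge2m^2$ be a multiple of $m^2$, and put $J_k=((k-1)/n,k/n]$. Let $\xi_k$ be the law of $(\omega,\tau)$ given $R_\tau\in J_k$, and $\mu_k$ its time marginal. Then $\mu=\frac1n\sum_{k=1}^n\mu_k$. Each $\xi_k$ has a density with respect to $\xi$ that depends only on time, so $\xi_kL=\xi_k$.

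Draw $Y=(y_1,\dots,y_{n-1})$ with independent $y_k\sim\xi_k$, independently of everything else, and put $s_k=\tm(y_k)$. Almost surely $y_k\in\Gamma$, the $s_k$ are nondecreasing, and $\mu_{k+1}$ is concentrated on $[s_k,\infty)$. Put
\[ \nu_1=\tfrac1n\big(\mu_1|_{[s_1,\infty)}+\mu_2\big),\qquad\nu_k=\tfrac1n\mu_{k+1}\quad(2\le k\le n-1). \]
Then $\nu_k$ lives on $[s_k,\infty)$, its mass $a_k$ lies in $[1/n,2/n]$, and $\sum_k\nu_k=\mu|_{[s_1,\infty)}$. Let $H=\{\tau\ge s_1\}$ and $h=\P(H|Y)=\sum_ka_k\ge1/2$.

We construct a random index $\kappa$ with
\begin{equation}\label{eq:kappa}
\P(\kappa=k,\,H\,|\,Y)=a_k,\qquad\P(\kappa=k\,|\,Y)\le5/n.
\end{equation}
If $R_\sigma\in J_k$ with $k\le(1-\eps)n$, put $\kappa'=k+1$. If $R_\sigma>1-\eps$, draw $\kappa'$ uniformly from the $(\eps-\eps^2)n$ integers $(1-\eps)n+2,\dots,(1-\eps^2)n+1$. Then $\kappa'\le n-1$, and $(1-\eps)\P(\kappa'=k)\le1/n$ for every $k$. Hence
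\[ b_k:=a_k-(1-\eps)\P(\kappa'=k,\,H\,|\,Y)\ge0,\qquad\sum_kb_k=\eps h. \]
Given $Y$, draw $\kappa''$ independently of the rest, with probabilities $b_k/(\eps h)$. Using an independent coin, let $\kappa=\kappa'$ with probability $1-\eps$ and $\kappa=\kappa''$ otherwise. The first part of \eqref{eq:kappa} is immediate, and $\P(\kappa=k|Y)\le1/n+b_k/h\le5/n$.

Put $\sigma^*=s_\kappa$. Whether $\kappa'=k$ is known at time $Q((k-1)/n)\le s_k$. So $\sigma^*$ is a stopping time, also conditionally on $Y$, and it is independent of $\tau$ given $(\omega,Y)$. By \eqref{eq:kappa} its law is at most $\frac5n\sum_k\mu_k=5\mu$.

\emph{Step 2: the cost.}
Write $\P_y(c_r)=\int c(\omega',r)\,\P_y(d\omega')$ and consider
\begin{equation}\label{eq:Phi}
\Phi(Y):=\E[(c_{\sigma^*}-c_\tau)1_H\,|\,Y]+\sum_k\int\big(\P_{y_k}(c_r)-c(y_k)\big)\,\nu_k(dr).
\end{equation}
We show that $\E[\Phi(Y)]<0$ for suitable $m$ and $n$. Fix $m$ and let $n\to\infty$. By Lemma~\ref{lem:UI} we may use Fatou's lemma for upper limits along stopping times in $\T_5$.

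Let $G$ be the event that the coin selects $\kappa'$ and $R_\sigma\le1-\eps$. It does not depend on $n$, and $\P(G)\ge1-2\eps$. On $G$ we have $\sigma\le\sigma^*\le Q(R_\sigma+2/n)$. Since $Q$ has only countably many jumps, $\sigma^*\to\sigma$ from the right, a.s.\ on $G$. Also $H\supseteq\{R_\tau>1/n\}$. By (USC),
\[ \limsup_n\E[(c_{\sigma^*}-c_\tau)1_H]\le\E[c_\sigma;G]+\varpi(2\eps)-\xi(c). \]
The right side is negative if $m$ is large.

For the sum in \eqref{eq:Phi} define two delays of $\tau$. On $\{R_\tau\in J_k\}$, $k\le n-1$, let $\rho$ be an independent variable with law $\mu_{k+1}$; elsewhere let $\rho=\tau$. On $\{R_\tau\in J_1\}$ let $\rho'$ be the maximum of $\tau$ and an independent variable with law $\mu_1$; elsewhere let $\rho'=\tau$. Both belong to $\T_2$, and both converge to $\tau$ from the right almost surely. Since $\xi_kL=\xi_k$, the expectation of the sum equals
\[ \E[c_\rho-c_\tau]+\E[c_{\rho'}-c_\tau], \]
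whose upper limit is at most $0$. The same computation with $|c|$ shows that all terms in \eqref{eq:Phi} are absolutely integrable.

We can thus fix $m$, $n$ and a value of $Y$ for which $\Phi(Y)<0$, all integrals in \eqref{eq:Phi} converge absolutely, the almost sure statements of Step 1 hold, and each $y_k$ satisfies Lemma~\ref{lem:branches}(a). From now on $Y$ is fixed.

\emph{Step 3: decomposition into moves.}
Let $\eta^*=\P(d\omega)A^*(\omega,dt)$ be the joint law of $(\omega,\sigma^*)$. A \emph{move} is a pair $e=(e^+,e^-)$ of probabilities on $\N$. Define a finite measure $\Lambda$ on moves as the sum of three parts:
\begin{itemize}
\item prunings $(\delta_x,\xi^x)$, with $x$ distributed according to $(1-A)\,\eta^*$;
\item graftings $((\eta^*)^y,\delta_y)$, with $y$ distributed according to $1_{\{\tm\ge s_1\}}(1-A^*)\,\xi$;
\item idle moves $(\delta_z,\delta_z)$, with $z$ distributed as $(\omega,\tau)$ on $\{\sigma^*=\tau\}$.
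\end{itemize}
By Lemma~\ref{lem:identity} and conditional independence, the integrals of $e^+$ and $e^-$ over these parts are the laws of $(\omega,\sigma^*)$ and $(\omega,\tau)$ restricted to $\{\sigma^*<\tau\}$, $\{s_1\le\tau<\sigma^*\}$ and $\{\sigma^*=\tau\}$ respectively. These events partition $H$, because $\sigma^*\ge s_1$. Hence
\begin{equation}\label{eq:moves}
\int e^+\,d\Lambda=\P\big((\omega,\sigma^*)\in\cdot\,,H\big),\qquad\int e^-\,d\Lambda=\P\big((\omega,\tau)\in\cdot\,,H\big).
\end{equation}
By \eqref{eq:kappa}, the time marginals of these measures are $\sum_ka_k\delta_{s_k}$ and $\sum_k\nu_k$.

Choose Borel functions $w_k\ge0$ with $\nu_k=w_k\mu$, $w_k=0$ on $[0,s_k)$, and $\sum_kw_k=1_{[s_1,\infty)}$ everywhere. Put $\varphi(r)=\sum_kw_k(r)\big(\P_{y_k}(c_r)-c(y_k)\big)$. For a move $e$ and $s\in\{s_1,\dots,s_{n-1}\}$ define
\[ f(e)=e^+(c)-e^-(c)+e^-(\varphi\circ\tm),\qquad g_s(e)=e^+(\tm=s)-\sum_{k:\,s_k=s}e^-(w_k\circ\tm). \]
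By \eqref{eq:moves}, $\int f\,d\Lambda=\Phi(Y)<0$ and $\int g_s\,d\Lambda=0$.

Almost every move has the following properties. A pruning takes place at a node of $\Gamma^<$, since $A(x)<1$ and $A(\omega,\cdot)$ is concentrated on the section $\Gamma_\omega$ for almost all $\omega$. A grafting takes place at a node of $\Gamma$ and attaches a branch, by Lemma~\ref{lem:branches}(b). The time marginal of $e^+$ lives on $\{s_1,\dots,s_{n-1}\}$ and that of $e^-$ on $[s_1,\infty)$. All integrals that make up $f(e)$ converge absolutely.

\emph{Step 4: finitely many moves.}
The mean of an integrable random vector in $\R^d$ lies in the convex hull of any set which carries its law (Richter \cite{Ri}). So there are finitely many moves $e_i$ with the above properties, and weights $\lambda_i>0$, such that
\[ \sum_i\lambda_if(e_i)<0,\qquad\sum_i\lambda_ig_s(e_i)=0\quad\text{for all }s. \]
Let $\theta$ be the time marginal of $\sum_i\lambda_ie_i^-$. Let $\theta_k=w_k\theta$, and let $q_k$ be its mass. Take the moves $e_i$ which are not idle, with weights $\lambda_i$. In addition, whenever $q_k>0$, graft at $y_k$ the branch $\P_{y_k}\otimes(\theta_k/q_k)$ with weight $q_k$. The resulting signed measure is
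\[ \Delta=\sum_i\lambda_i(e_i^+-e_i^-)+\sum_k\big(\P_{y_k}\otimes\theta_k-q_k\delta_{y_k}\big). \]
The equations for $g_s$ say that $\sum_i\lambda_ie_i^+$ has time marginal $\sum_kq_k\delta_{s_k}$. As $\sum_k\theta_k=\theta$, the time marginal of $\Delta$ is $0$. Finally $\Delta(c)=\sum_i\lambda_if(e_i)<0$. This is an improving exchange in $\Gamma$.
\end{proof}

\section{Variations on the Theme}\label{sec:examples}

We finish by testing the hypotheses. All examples live on Wiener space, with a random starting point $B_0$. In the first three, the candidate $\tau$ is a function of $B_0$ and $\Gamma$ is its graph. Then each $\xi^x$ stops at a single time. It follows that in any exchange the grafted branches have finitely supported time marginals.

\begin{example}[The number of paths cannot be bounded]
Let $N\ge3$, let $\mu$ and the law of $B_0$ be uniform on $\{1,\dots,N\}$, and let $\tau=B_0$. Take $c_t=\gamma(B_0,t)$ for a bounded continuous $\gamma$ with $\gamma(i,i)=0$, $\gamma(i,j)=-1$ if $j\equiv i+1\pmod N$, and $\gamma(i,j)=N$ for all other $i,j\in\{1,\dots,N\}$. Shifting $\tau$ cyclically lowers the cost from $0$ to $-1$.

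An exchange moves some mass of paths starting in $i$ from time $i$ to time $j$. These masses form a circulation on $\{1,\dots,N\}$, which is a positive combination of cycles. If the exchange has fewer than $N$ nodes, these cycles all miss some vertex. Each nontrivial one then contains an edge of cost $N$ and has positive total cost. So there is no improving exchange with fewer than $N$ nodes. In particular, the condition of \cite{BEES} is not sufficient for bounded continuous costs.
\end{example}

\begin{example}[(USC) cannot be dropped]
Let $B_0$ be standard normal, $\vartheta=\inf\{t\ge2:|B_t-B_2|=1\}$, and $\mu=\frac12\delta_1+\frac12\operatorname{Law}(\vartheta)$. Let $c=-1$ on the closed set $\{B_0\le0,\ t\ge2,\ |B_t-B_2|=1\}$ and $c=0$ elsewhere. This cost is bounded and lower semicontinuous. Let $\tau\sim\mu$ be a function of $B_0$ with $\tau=1$ on $\{B_0\le0\}$.

The cost vanishes on $\Gamma\cup\Gamma^<$ and under every $\xi^x$. For $y\in\Gamma$ and each fixed $r$ we have $c_r=0$ $\P_y$-a.s. Hence $\Delta(c)=0$ for every exchange, and $\tau$ is cyclically monotone. But stopping at $\vartheta$ on $\{B_0\le0\}$ and at $1$ otherwise has law $\mu$ and cost $-1/2<0=\E[c_\tau]$.
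\end{example}

\begin{example}[(UI) cannot be weakened to boundedness in $L^1$]\label{ex:UI}
Let $B_0$ be standard normal and let $c$ be the martingale $\mathcal E_t=\exp(B_t-B_0-t/2)$. Then $c$ is continuous and positive, and $\E[c_\rho]\le1$ for all $\rho$. Let $\mu$ be the law of $\sigma=\inf\{t:\mathcal E_t=1/2\}$, and let $\tau\sim\mu$ be a function of $B_0$. All branches in an exchange stop in bounded time, so $\Delta(c)=0$ by optional sampling. Thus $\tau$ is cyclically monotone, although $\E[c_\tau]=1>1/2=\E[c_\sigma]$.
\end{example}

\begin{example}[A duality gap without (UI)]
This example imitates a familiar transport cost that takes the value $\infty$, but its cost is finite. Let $\mu$ and the law of $X=B_0$ be uniform on $[0,1]$. Put $c_t=0$ for $t<X$, $c_X=1$, and
\[ c_t=(t-X)^{-1/2}\exp\Big(\frac{(B_t-B_X)^2}{2(t-X)}\Big)\qquad(t>X). \]
For $X<t\le X+1$ this is the conditional expectation of $W=\exp((B_{X+1}-B_X)^2/2)$, which has infinite mean and is independent of the information at time $X$. For $\tau\sim\mu$ we get $\E[c_\tau;\tau>X]=\E[W;\tau>X]$, which is infinite unless $\tau\le X$ a.s. So $X$ is the only admissible stopping time of finite cost. Assumption~\ref{ass} holds, and $v=1$.

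Let $(\psi,M)$ be a dual pair and $\sigma_\eps=X-\eps1_{\{X>\eps\}}$ for $0<\eps\le1/2$. Since $\sigma_\eps\le1-\eps$,
\[ \E[M_0]\le\E[M_{\sigma_\eps}]\le\eps-\int_0^{1-\eps}\psi\,dt-\int_0^\eps\psi\,dt. \]
Letting $\eps\to0$ gives $\E[M_0]+\mu(\psi)\le0<v$.
\end{example}

\begin{example}[Optimality is not a property of a set]
Take $c=-\mathcal E$ with $\mathcal E$ as in Example~\ref{ex:UI}, so that (UI) and (USC) hold. Let $\eta$ stop at rate $1$ while $\mathcal E_t\le1/2$, and let $\mu$ be its time marginal. The product $\P\otimes\mu$ has cost $-1$ and is optimal. By Girsanov's theorem, $-\eta(c)$ is the probability that the same rule ever stops a Brownian motion with drift $1$. This is less than $1$, so $\eta$ is not optimal. Yet $\eta\ll\P\otimes\mu$, and every set which carries the optimizer also carries $\eta$.

The same phenomenon occurs for Skorokhod embeddings \cite[Proposition 7.4]{BNS}. It explains why Definition~\ref{def:exchange} refers to the branches $\xi^x$ as well as to $\Gamma$, and why \eqref{eq:slack} needs its second condition in general.
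\end{example}

\end{document}
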